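\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\hh}{\mathbb H^2}
\newcommand{\rr}{\mathbb R}
\newcommand{\hr}{\mathbb H^2\times\mathbb R}
\newcommand{\psl}{\widetilde{\rm PSL}_2(\mathbb R,\tau)}
\newcommand{\cL}{\mathcal L}
\newcommand{\nn}{\mathbf n}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Hess}{Hess}

\title{A short proof of the characterization of minimal surfaces with
finite total curvature in $\hr$ and $\widetilde{\rm PSL}_2(\rr)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hauswirth, Menezes and Rodr\'\i guez proved that a properly immersed minimal
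annulus in $\hr$ or $\psl$ which is asymptotic to an admissible polygon at
infinity is a horizontal multigraph at infinity and has finite total
curvature. We give a short proof that treats both spaces at once. It is based
on counting tangencies with vertical planes, and needs neither the Dragging
Lemma nor auxiliary minimal annuli. The hypothesis can also be weakened: it is
enough that the projection of the annulus to $\hh$ have finitely many limit
points at infinity.
\end{abstract}

\section{Introduction}

The study of complete minimal surfaces with finite total curvature in $\hr$
started with the Scherk graphs of Collin and Rosenberg \cite{CR}. The ends of
such surfaces were analysed by Hauswirth and Rosenberg \cite{HR} and by
Hauswirth, Nelli, Sa Earp and Toubiana \cite{HNST}. By their work, finite total
curvature forces properness, finite topology and a polygonal shape at infinity.
The converse is the main theorem of Hauswirth, Menezes and Rodr\'\i guez
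\cite{HMR}, who also established it in $\psl$. It is now a basic tool in the
classification of examples, see \cite{CIR}. In this paper we give a new proof
of it.

Let $N^3$ be $\hr$ or $\psl$. As a manifold $N^3$ is $\hr$, with projection
$\pi:N^3\to\hh$ and height function $t$. We compactify it as
$\overline{\hh}\times[-\infty,+\infty]$ and write $\partial_\infty M$ for the
set of limit points at infinity of $M\subset N^3$. Throughout the paper
$\Sigma=\mathbb S^1\times[0,+\infty)$, the map $X:\Sigma\to N^3$ is a proper
minimal immersion, and $M=X(\Sigma)$. The next three definitions come from
\cite{HMR}.

\begin{definition}
An \emph{admissible polygon at infinity} is a closed curve $\mathcal P$ that
runs alternately through complete geodesics $\alpha_i\times\{+\infty\}$ and
$\beta_i\times\{-\infty\}$, $1\le i\le k$, passing from each one to the next
along the vertical line over a common ideal endpoint.
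\end{definition}

\begin{definition}
A \emph{vertical sheet} at level $t_0>0$ is a component of
$X^{-1}(\{|t|>t_0\})$. A \emph{horizontal sheet} is a component of
$X^{-1}(\mathcal H\times\rr)$, where $\mathcal H\subset\hh$ is an open
horodisk.
\end{definition}

\begin{definition}\label{def:asymp}
The annulus $M$ is \emph{asymptotic} to $\mathcal P$ if
$\partial_\infty M\subset\mathcal P$ and, in case $\mathcal P$ is not embedded,
each upper (resp.\ lower) vertical sheet at some level $t_0$ has its asymptotic
boundary in that of a single plane $\alpha_i\times\rr$ (resp.\
$\beta_i\times\rr$). It is an \emph{asymptotic Killing (resp.\ geodesic)
multigraph} if, moreover, for large levels and small horodisks every sheet is a
Killing (resp.\ geodesic) graph over a domain of a vertical plane (see
Definition~\ref{def:graph}).
\end{definition}

\begin{theorem}[{\cite[Theorems 3 and 8]{HMR}}]\label{th:HMR}
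If $M\subset N^3$ is asymptotic to an admissible polygon at infinity, then it
is an asymptotic Killing and geodesic multigraph, and it has finite total
curvature.
\end{theorem}

The only consequence of this hypothesis that we use is that $\pi(M)$ has
finitely many limit points in $\partial_\infty\hh$. Thus we prove a stronger
statement.

\begin{theorem}\label{th:main}
Suppose that $\pi(M)$ has only finitely many limit points in
$\partial_\infty\hh$. Then, for large levels and small horodisks, every
vertical or horizontal sheet is both a Killing graph and a geodesic graph over
a domain of a vertical plane, and $\int_\Sigma|K|\,dA<\infty$.
\end{theorem}

Applying Theorem~\ref{th:main} to each end, and using \cite{HR,HNST} for the
converse implication, we get the following form of the characterization.

\begin{corollary}
A properly immersed minimal surface in $N^3$ with finite topology and compact
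(possibly empty) boundary has finite total curvature if its projection to $\hh$
has finitely many limit points at infinity. For complete connected minimal
surfaces in $\hr$, these three conditions (properness, finite topology and
finitely many limit points) are also necessary.
\end{corollary}

The only earlier proof of Theorem~\ref{th:HMR} that we know of is the original
one. It traps the sheets in thin slabs, using catenoids and invariant minimal
disks as barriers. It then shows that the sheets are graphs by moving two
families of compact minimal annuli with the Dragging Lemma of Collin, Hauswirth
and Rosenberg \cite{CHR}. In $\hr$ the total curvature is finally estimated
through the sinh-Gordon equation. In $\psl$ the annuli come from a variational
construction of Collin, Hauswirth and Nguyen, and the final estimate is a
theorem of Nguyen (see \cite{HMR} for both).

We use none of these tools, because we bound the curvature first. We show that
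$M$ has only finitely many tangencies with any foliation by vertical planes. A
blow-up of $M$ would be a nonflat minimal surface in $\rr^3$, and would produce
infinitely many. Once the curvature is bounded, one linear equation on $\Sigma$
gives both the graph property and the exponential decay of $K$. Apart from
standard elliptic theory and the topology of the plane, the proof is
self-contained.

Several of the ideas have a history. Counting tangencies goes back to Rad\'o,
and Hoffman, Mart\'\i n and White \cite{HMW} developed it for minimal
foliations given by a proper function. Our function is not proper, so we argue
directly. Rad\'o's argument has been combined with Osserman's work on the Gauss
map to bound curvature, for instance in \cite{HW}. Confining $M$ over an ideal
polygon, and proving that there are finitely many sheets by making each of them
meet a fixed compact set, are steps taken from \cite{HMR}. For the second step
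we replace the small annuli by a test function, suggested by the superharmonic
function $\log r-x_3^2$ of Collin, Kusner, Meeks and Rosenberg \cite{CKMR}. Sa
Earp and Toubiana \cite{ST} proved finite total curvature for \emph{stable}
ends in $\hr$ whose asymptotic boundary lies in two vertical lines.

\section{Preliminaries}

We work in the model $N^3=\{(x,y,t):y>0\}$ with the metric
\[
\frac{dx^2+dy^2}{y^2}+\Big(dt-2\tau\frac{dx}{y}\Big)^2 ,
\]
where $\tau=0$ gives $\hr$. The field $\xi=\partial_t$ is a unit Killing field,
and $\overline\nabla_V\xi=\tau\,V\times\xi$. With $z=x+iy$, the maps
\[
(z,t)\mapsto\Big(\frac{az+b}{cz+d},\ t+4\tau\arg(cz+d)\Big),
\qquad a,b,c,d\in\rr,\quad ad-bc=1,
\]
are isometries. So we may put any ideal point at $\infty$, or any geodesic at
$\{x=0\}$, at the cost of adding a bounded function to $t$. (Passing to the
disk model also changes $t$ by a bounded function, so the choice of model does
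not affect Theorem~\ref{th:main}.) The isometries
$(x,y,t)\mapsto(\lambda x+x_0,\lambda y,t+t_0)$ act transitively and preserve
$dt$. Hence $t$ has bounded gradient and Hessian in $N^3$.

Given a geodesic $\alpha$, move it to $\{x=0\}$ and define two systems of
global coordinates $(s,h,u)$, which we call \emph{adapted} to $\alpha$:
\begin{align}
(x,y,t)&=(e^su,\ e^s,\ h),\label{eq:kil}\\
(x,y,t)&=(e^s\tanh u,\ e^s\sech u,\ h+2\tau\arcsin(\tanh u)).\label{eq:geo}
\end{align}

\begin{definition}\label{def:graph}
A \emph{Killing graph} (resp.\ \emph{geodesic graph}) over a domain of
$\alpha\times\rr$ is a graph $u=u(s,h)$ in the coordinates \eqref{eq:kil}
(resp.\ \eqref{eq:geo}).
\end{definition}

In these two systems the metric is, respectively,
\[
ds^2+(du+u\,ds)^2+\big(dh-2\tau(du+u\,ds)\big)^2,\qquad
\cosh^2u\,ds^2+du^2+(dh-2\tau\sinh u\,ds)^2 .
\]
Its coefficients depend only on $u$, and the plane $\alpha\times\rr=\{u=0\}$ is
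flat. In both systems $s$ and $h$ are Lipschitz functions on $N^3$, and $h$
differs from the original height $t$ by a bounded function.

From now on we regard functions on $\hh$ or $N^3$ as functions on $\Sigma$, and
sets such as $\{y>1\}$ as subsets of $\Sigma$ when no confusion can arise. We
write $\nabla$, $\Delta$, $A$, $K$ and $\nn$ for the gradient, Laplacian,
second fundamental form, Gauss curvature and unit normal of the immersion, and
we put $\nu=\langle\nn,\xi\rangle$. The letter $C$ denotes positive constants
that may change from line to line.

\subsection{A family of barriers: linear functions}

We call \emph{linear} the functions on $\hh$ spanned by $1/y$, $x/y$ and
$(x^2+y^2)/y$. They are the linear functions of the hyperboloid model, so they
satisfy $\Hess f=f\,g_{\hh}$. Every geodesic is the zero set of one of them. We
fix the linear function $\ell=\cosh\operatorname{dist}(o,\cdot)$, for some
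$o\in\hh$. If $f$ is linear, then $f/\ell$ is an affine function in the Klein
model, so it extends continuously to $\overline{\hh}$. In adapted coordinates
$e^{|s|}\le C\ell$, because $s$ is a $1$-Lipschitz function on $\hh$.

Lift a linear function $f$ to $N^3$. For horizontal $V$, its Hessian satisfies
\[
\overline{\Hess}f(V,V)=f|V|^2,\qquad
\overline{\Hess}f(V,\xi)=-\tau\,df(V\times\xi),\qquad
\overline{\Hess}f(\xi,\xi)=0 .
\]
Since $X$ is minimal,
$\Delta f=2f-\overline{\Hess}f(\nn,\nn)=(1+\nu^2)f+2\tau\nu\,df(\nn\times\xi)$.
The vector $\nn\times\xi$ is tangent to the surface. Therefore every linear
function solves
\begin{equation}\label{eq:L}
\cL f=0,\qquad\text{where}\quad
\cL v:=\Delta v-2\tau\nu\langle\nn\times\xi,\nabla v\rangle-(1+\nu^2)v .
\end{equation}
As $\nabla t$ and $\Delta t$ are bounded, we can also fix $\kappa\in(0,1)$ so
small that
\begin{equation}\label{eq:exp}
\cL e^{\kappa t}\le0,\qquad \cL e^{-\kappa t}\le 0 .
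\end{equation}

\begin{lemma}\label{lem:max}
Let $U\subset\Sigma\setminus\partial\Sigma$ be open, and let
$v\in C^2(U)\cap C^0(\overline U)$ be bounded above. If $\cL v\ge0$ in $U$ and
$v\le0$ on $\overline U\setminus U$, then $v\le0$ in $U$.
\end{lemma}

\begin{proof}
The function $w=\ell+\cosh\kappa t$ is positive and proper on $\Sigma$, and
$\cL w\le0$. If $v$ were positive somewhere, then for small $\epsilon>0$ the
function $v-\epsilon w$ would have a positive maximum at a point of $U$. At
that point $\cL(v-\epsilon w)<0$, which is impossible.
\end{proof}

\subsection{Bounded curvature and the Gauss map}

We use the following standard facts (see \cite{RST} and \cite{W}). A minimal
surface with $|A|\le C$ on an intrinsic ball is, near the centre and in normal
coordinates, a graph over a disk of controlled radius in its tangent plane,
with controlled derivatives of all orders. Consequently, consider pointed
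minimal immersions whose second fundamental forms are uniformly bounded on
intrinsic balls of radii tending to infinity, in ambient metrics converging
smoothly to a flat metric on $\rr^3$. If the base points are mapped to the
origin, a subsequence converges smoothly on compact sets to a complete minimal
immersion into $\rr^3$.

We also need an easy case of a theorem of Osserman \cite[\S8]{O}. We recall his
argument.

\begin{lemma}\label{lem:gauss}
The Gauss map of a complete nonflat minimal surface in $\rr^3$ cannot omit an
arc of a great circle.
\end{lemma}

\begin{proof}
Pass to the universal cover, with Weierstrass data $(g,\eta)$ and metric
$(1+|g|^2)^2|\eta|^2$. If an arc is omitted then, after a rotation, $g$ omits
$\infty$ and a half-line $(-\infty,-c]$. So $\eta$ has no zeros, and $g+c=w^2$
with $w$ holomorphic and $\operatorname{Re}w>0$. Since $1+|g|^2\le C|1+w|^4$,
the flat metric $|(1+w)^4\eta|^2$ is complete. Hence the surface is conformally
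$\mathbb C$, and $w$ is constant by Liouville's theorem. Thus the surface is
flat.
\end{proof}

\section{Characterization}

This section contains the proof of Theorem~\ref{th:main}, followed by that of
Theorem~\ref{th:HMR}. We assume that $\pi(M)$ has finitely many limit points at
infinity. After removing a compact collar from $\Sigma$, we may also assume
that $X$ is real analytic up to the boundary.

\begin{claim}\label{cl:hull}
The projection $\pi(M)$ lies in a closed convex ideal polygon $\Omega$ with
finitely many vertices.
\end{claim}

\begin{proof}
Take as vertices the limit points of $\pi(M)$, together with enough other ideal
points for $\Omega$ to contain $\pi(\partial M)$ in its interior. Let $f$ be a
linear function that vanishes on a side of $\Omega$ and is negative in its
interior. Then $f/\ell\le0$ at all the limit points, so for every $\epsilon>0$
the function $f-\epsilon\ell$ is bounded above on $\Sigma$. It is negative on
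$\partial\Sigma$. Lemma~\ref{lem:max} gives $f\le\epsilon\ell$, and hence
$f\le0$.
\end{proof}

Removing from $\Omega$ an open horodisk at each vertex leaves a compact set. If
we put a vertex $a$ at $\infty$, the horodisks at $a$ are the sets $\{y>y_0\}$.
Moreover $|x|\le C$ on $\Omega$, and $\ell$ is comparable to $y$ in $\Omega$
near $a$. A linear function $f$ that vanishes on a geodesic ending at $a$ is a
multiple of $(x-x_0)/y$. So such a function satisfies
\begin{equation}\label{eq:cusp}
|f|\le C/\ell\quad\text{in $\Omega$ near $a$.}
\end{equation}

\begin{claim}\label{cl:finite}
Put a vertex of $\Omega$ at $\infty$. For every large $y_0$, only finitely many
components of $\{y>y_0\}$ meet $\{y\ge3y_0\}$.
\end{claim}

\begin{proof}
After the isometry $(x,y,t)\mapsto(x/y_0,y/y_0,t)$, we have $y_0=1$, $y<1$ on
$\partial\Sigma$, and $|x|\le\epsilon$ on $\Sigma$, where $\epsilon\in(0,1)$ is
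as small as we wish. Consider on $\Sigma$ the function
\[
\psi=1-(y-3)^2+x^2/\epsilon .
\]
On $\{\psi\ge0\}$ we have $\psi\le2$ and $3/2\le y\le5$. There the ambient
gradients and Hessians of $x,y,t$ are bounded. The constants in this proof
depend only on $\tau$.

We show that $t$ vanishes somewhere on each component $V$ of $\{\psi>0\}$.
Otherwise $t$ has constant sign on $V$ and, by properness, $\psi e^{-|t|}$
attains a positive maximum at some $p\in V$. At $p$,
\begin{equation}\label{eq:psi}
\nabla\psi=\psi\nabla|t|,\qquad
\Delta\psi\le\psi\big(|\nabla t|^2+\Delta|t|\big)\le C .
\end{equation}
The first identity says that the form
$(2x/\epsilon)\,dx-2(y-3)\,dy\mp\psi\,dt$ vanishes on the tangent plane at $p$.
Here $|2x/\epsilon|\le2$, and either $|2(y-3)|\ge1$ or $\psi\ge3/4$. So the
tangent plane contains a vector $\partial_x+b\,\partial_y$ or
$\partial_x+b\,\partial_t$ with $|b|\le3$. It follows that $|\nabla x|\ge1/C$
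at $p$, and
\[
\Delta\psi=\frac2\epsilon|\nabla x|^2+\frac{2x}\epsilon\Delta x-\Delta(y-3)^2
\ \ge\ \frac1{C\epsilon}-C .
\]
For small $\epsilon$ this contradicts \eqref{eq:psi}.

A component of $\{y>1\}$ that meets $\{y\ge3\}$ has a point with $y=3$, since
its frontier is nonempty and lies in $\{y=1\}$. It therefore contains some $V$,
and so it meets $\{\psi\ge0,\ t=0\}$. This is a compact subset of the open set
$\{y>1\}$, so it meets only finitely many of its components.
\end{proof}

The next claim is the heart of the proof.

\begin{claim}\label{cl:rado}
Let $F:\hh\to\rr$ be a real analytic submersion each of whose nonempty level
sets is a complete geodesic. If $M$ is not contained in a vertical plane, then
$F$ has only finitely many critical points in the interior of $\Sigma$.
\end{claim}

\begin{proof}
Suppose that $p_1,p_2,\dots$ are distinct interior critical points. Passing to
a subsequence and changing the sign of $F$ if necessary, we assume that
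$c_n=F(p_n)$ is nondecreasing. Let $f_n$ be a linear function that has the same
sign as $F-c_n$ at every point of $\hh$. On $\Sigma$ it is a nonzero analytic
solution of \eqref{eq:L}, and $f_n$ and $\nabla f_n$ vanish at $p_n$. So, in
conformal coordinates, its Taylor series at $p_n$ begins with a harmonic
polynomial of degree at least two. Hence four short segments issue from $p_n$
along which, in cyclic order, $F-c_n$ is negative, positive, negative and
positive.

\smallskip
\emph{Step 1. There is a finite set $Z\subset\Sigma$ that meets every component
of $\{F<c_n\}$, for all large $n$.}
The half-planes $\{f_n<0\}\subset\hh$ increase with $n$, and so does the set of
vertices of $\Omega$ at which $f_n/\ell<0$. Discarding finitely many terms, we
assume that this set of vertices does not depend on $n$. At each of them choose
a horodisk $\{y>y_0\}$ as in Claim~\ref{cl:finite}, so small that $f_1<0$ on
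its intersection with $\Omega$. Put in $Z$ one point of each of the finitely
many horizontal sheets given by that claim. These sheets lie in $\{F<c_n\}$ for
every $n$. Add to $Z$ one point of $\partial\Sigma$ and, if
$F|_{\partial\Sigma}$ is not constant, its finitely many critical points.

Let $U$ be a component of $\{F<c_n\}$. If $U$ meets $\partial\Sigma$, it
contains either all of $\partial\Sigma$ or an open arc of it with $F=c_n$ at
both ends. In both cases $U$ meets $Z$. If $U$ misses $\partial\Sigma$, then
$-f_n$ is unbounded on $U$ by Lemma~\ref{lem:max}. So $f_n\to-\infty$ along a
sequence in $U$ whose projection tends to a vertex $a$. By \eqref{eq:cusp}, $a$
is not an endpoint of the geodesic $\{f_n=0\}$, so $f_n/\ell<0$ at $a$. Hence
$U$ meets one of the chosen sheets. It then contains that sheet, and again it
meets $Z$.

\smallskip
\emph{Step 2. A Jordan curve through $p_n$.} Consider the sets
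\[
S_n=\{F<c_n\}\cup\{p_1,\dots,p_{n-1}\}\subset\Sigma .
\]
They satisfy $p_n\notin S_n$ and $S_n\cup\{p_n\}\subset S_{n+1}$. Each $p_j$
with $j<n$ is attached to $\{F<c_n\}$ by a negative segment, so by Step 1 every
path component of $S_n$ meets $Z$. The set of pairs of points of $Z$ that are
joined by a path in $S_n$ increases with $n$, so it is constant for large $n$.

For such $n$, join the two negative segments at $p_n$ to points $z,z'\in Z$ by
paths in $S_n$. The points $z$ and $z'$ are joined in $S_{n+1}$ through $p_n$.
So they are already joined in $S_n$, and therefore so are the two segments. We
obtain a Jordan curve $\Gamma_n\subset S_n\cup\{p_n\}$ which, near $p_n$,
consists of the two negative segments. Since $\{F<c_n\}$ is open, we can take
$\Gamma_n$ disjoint from $\partial\Sigma$.

\smallskip
\emph{Step 3. The contradiction.} Identify $\Sigma$ topologically with the
complement of an open disk in the plane. The two positive segments at $p_n$ lie
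on opposite sides of $\Gamma_n$. Since $F\le c_n$ on $\Gamma_n$, they belong to
components $U_n^{\rm in}$ and $U_n^{\rm out}$ of $\{F>c_n\}$ that lie inside
and outside $\Gamma_n$, respectively. By Lemma~\ref{lem:max} applied to $f_n$,
each of these components meets $\partial\Sigma$ or is unbounded. Thus
$U_n^{\rm in}$ meets $\partial\Sigma$, the curve $\Gamma_n$ surrounds
$\partial\Sigma$, and $U_n^{\rm out}$ is unbounded.

The same holds for $n+1$. So the connected set
$U_{n+1}^{\rm in}\cup\{p_{n+1}\}\cup U_{n+1}^{\rm out}$ meets $\partial\Sigma$
and is unbounded, and it must cross $\Gamma_n$. But this set is disjoint from
$S_{n+1}$, which contains $\Gamma_n$.
\end{proof}

\begin{claim}\label{cl:curv}
The second fundamental form of $M$ is bounded.
\end{claim}

\begin{proof}
Suppose not. Then $M$ does not lie in a vertical plane, because $|A|$ is
constant on such a plane. Take a divergent sequence $q_n\in\Sigma$ with
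$|A(q_n)|\to\infty$, and let $p_n$ maximize $(1-d(q_n,\cdot))|A|$ on the
intrinsic ball $B(q_n,1)$. Put $\lambda_n=|A(p_n)|$ and
$r_n=(1-d(q_n,p_n))/2$. Then $\lambda_nr_n\to\infty$, and $|A|\le2\lambda_n$ on
$B(p_n,r_n)$.

All points of $\Omega$ are within a fixed distance of its sides. Passing to a
subsequence, we assume that $X(p_n)=(x_n,y_n,t_n)$ projects at bounded distance
from one side, which we put at $\{x=0\}$. Then $x_n/y_n$ is bounded. So, for a
further subsequence, the isometries $T_n(x,y,t)=(x/y_n,y/y_n,t-t_n)$ send
$X(p_n)$ to points converging to some $q\in N^3$. In the coordinates $(x,y,t)$,
the maps $\lambda_n\big(T_n\circ X-T_n(X(p_n))\big)$ subconverge to a complete
nonflat minimal immersion $Y$ into the Euclidean space $T_qN^3$.

For $|b|<1$ the geodesics
\[
(x-bR)^2+y^2=R^2,\qquad R>0,
\]
foliate $\hh$. Let $F_b(x,y)$ be the value of $R$ on the leaf through $(x,y)$.
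This function is positive, analytic and homogeneous of degree one, so
Claim~\ref{cl:rado} applies to it. Different values of $b$ give different
geodesics through $\pi(q)$. Hence the normals to the vertical planes
$\ker dF_b(q)\subset T_qN^3$ sweep out an arc of a great circle. By
Lemma~\ref{lem:gauss} there is some $b$ for which the nonconstant harmonic
function $dF_b(q)\circ Y$ has a critical point.

This critical point is isolated and has negative index, so it persists under
small $C^1$ perturbations. Now $dF_b(q)\circ Y$ is the smooth limit of the
functions $\lambda_n\,F_b\circ T_n\circ X$, up to additive constants, and
$F_b\circ T_n=F_b/y_n$. Therefore $F_b$ has critical points on $\Sigma$ at
distance $O(1/\lambda_n)$ from $p_n$. Since $p_n$ diverges, this contradicts
Claim~\ref{cl:rado}.
\end{proof}

Let $(s,h,u)$ be coordinates of either kind adapted to a geodesic. Let $f=x/y$
be the corresponding linear function, so that $f=u$ or $f=\sinh u$. For
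$p\in\Sigma$ put $\mu(p)=\sup_{B(p,1)}|f|$.

\begin{claim}\label{cl:graph}
There is $\delta>0$ with the following property. Let $D$ be an open half-plane
in the $(s,h)$-plane, and let $U$ be a component of
$\{(s,h)\in D\}\subset\Sigma$. If $d(\cdot,\partial\Sigma)>1$ and
$\mu\le\delta$ on $U$, then $U$ is a graph $u=u(s,h)$ over the whole of $D$,
and
\begin{equation}\label{eq:schauder}
|u|+|Du|+|D^2u|+|K|\le C\mu\quad\text{on } U .
\end{equation}
\end{claim}

\begin{proof}
By Claim~\ref{cl:curv}, in graphical charts of a fixed size the operator $\cL$
is uniformly elliptic and its coefficients are bounded in $C^1$. The interior
Schauder estimate \cite[Theorem 6.2]{GT} for $\cL f=0$ gives
$|u|+|\nabla u|+|\nabla^2u|\le C\mu$ on $U$.

The ambient metric depends only on $u$. So for small $\delta$ the map
$(s,h):U\to D$ is a local diffeomorphism, whose differential and its inverse
are uniformly bounded. The Hessians of $s$ and $h$ on $U$ are bounded because
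$A$ is. This gives the bounds on $Du$ and $D^2u$. By the Gauss equation, the
curvature of a graph is a smooth function of $(u,Du,D^2u)$. That function
vanishes at the origin, since the plane $\{u=0\}$ is flat. This gives the bound
on $K$.

Finally, $(s,h):U\to D$ is proper, because $X$ is proper and $u$ is bounded on
$U$. It is therefore a covering map, and hence a diffeomorphism.
\end{proof}

We first apply this to the horizontal sheets. Put a vertex of $\Omega$ at
$\infty$, and take coordinates adapted to any geodesic ending there. Since
$|x|\le C$, for large $s$ we have $\mu\le Ce^{-s}$. So for large $s_0$ every
component of $\{s>s_0\}$ is a graph over the half-plane $s>s_0$, and on it
\begin{equation}\label{eq:hor}
|K|\le Ce^{-s}.
\end{equation}
In the coordinates \eqref{eq:kil} these components are the horizontal sheets of
the horodisk $\{y>e^{s_0}\}$, and there are finitely many of them by
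Claim~\ref{cl:finite}. In the coordinates \eqref{eq:geo} they contain these
sheets, because $s\ge\log y$. Thus the horizontal sheets of small horodisks are
both Killing and geodesic graphs.

Fix such horodisks, pairwise disjoint, at all the vertices of $\Omega$. Call
their sheets $W_1,\dots,W_m$.

\begin{claim}\label{cl:two}
For $t_0$ large, every vertical sheet at level $t_0$ meets at most two of the
$W_j$.
\end{claim}

\begin{proof}
Describe each $W_j$ as a Killing graph over its half-plane $s>s_0$, and let
$\sigma_j\subset W_j$ be the ray $\{s\ge s_0+1,\ h=0\}$. These rays are
disjoint and properly embedded in the annulus $\Sigma$, and $t$ is bounded on
them. By the Schoenflies theorem they are radial outside a compact set, up to a
homeomorphism of $\Sigma$. So there is a compact set
$\Sigma_0\supset\partial\Sigma$ whose complement they cut into sectors, each
adjacent to at most two rays.

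For large $t_0$, a vertical sheet misses $\Sigma_0$ and the rays, so it lies in
one sector. Suppose it meets $W_j$. Starting from a common point, move in $W_j$
with $h$ constant until $s$ is very large, and then with $s$ constant until
$h=0$. If $t_0$ is large, this path avoids $\Sigma_0$, because $h-t$ is
bounded. It meets no ray until it ends on $\sigma_j$. Hence the sector is
adjacent to $\sigma_j$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
Fix $t_0$ as in Claim~\ref{cl:two}, with $|t|<t_0$ on $\partial\Sigma$, and let
$U$ be a vertical sheet at level $t_0$. Choose a geodesic $\alpha$ that joins
two vertices of $\Omega$, including the vertices of those $W_j$ that $U$ meets.
Take coordinates $(s,h,u)$ of either kind adapted to $\alpha$, and let $f$ be
the corresponding linear function. There are finitely many choices of $\alpha$,
so the constants below can be taken independent of $U$.

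The projection of $U$ lies in the union of a fixed compact set and the two
horodisks at the endpoints of $\alpha$. By \eqref{eq:cusp},
\[
|f|\le C/\ell\le Ce^{-|s|}\quad\text{on } U .
\]
In particular $f$ is bounded on $U$. On the frontier of $U$ we have $|t|=t_0$.
So, by \eqref{eq:exp}, Lemma~\ref{lem:max} applies to $\pm f-Ce^{-\kappa|t|}$
for $C$ large, and gives $|f|\le Ce^{-\kappa|t|}$ on $U$. Taking the geometric
mean of the two bounds, and recalling that $h-t$ is bounded, we get
\[
|f|\le Ce^{-\kappa(|s|+|h|)/2}\quad\text{on } U .
\]
Since $s$ and $h$ are Lipschitz, $\mu$ satisfies a bound of the same form at
the points of $U$ where $|h|$ is large.

Hence, for $h_0$ large, Claim~\ref{cl:graph} applies to every component of
$U\cap\{|h|>h_0\}$. Each of them is a graph over the half-plane $h>h_0$ or
$h<-h_0$, on which
\begin{equation}\label{eq:ver}
|u|+|K|\le Ce^{-\kappa(|s|+|h|)/2}.
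\end{equation}
Each is also a component of the open set $\{|h|>h_0\}\subset\Sigma$ that meets
the compact subset $\{s=0,\ |h|=h_0+1,\ |u|\le1\}$. So, as $U$ varies, only
finitely many such graphs occur. For large $t_1$, every vertical sheet at level
$t_1$ lies in one of them. This holds for both kinds of coordinates, so the
vertical sheets at large levels are both Killing and geodesic graphs.

Finally, $\Sigma$ is covered by these finitely many graphs, the sets
$W_j\cap\{|t|\le t_1\}$, and a compact set. Each $W_j\cap\{|t|\le t_1\}$ is a
graph over part of a half-strip $\{s>s_0,\ |h|\le C\}$. By
\eqref{eq:schauder}, the area element of all these graphs is at most
$C\,ds\,dh$. Integrating \eqref{eq:hor} and \eqref{eq:ver}, we conclude that
$\int_\Sigma|K|\,dA<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:HMR}]
If $\partial_\infty M\subset\mathcal P$, every limit point of $\pi(M)$ in
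$\partial_\infty\hh$ is an endpoint of some $\alpha_i$ or $\beta_i$. So
Theorem~\ref{th:main} applies.

The planes can moreover be chosen over the edges of $\mathcal P$. For a
horizontal sheet, any geodesic ending at its vertex can be used. For an upper
vertical sheet, \eqref{eq:ver} shows that
$\alpha\times\{+\infty\}\subset\partial_\infty M$, so $\alpha$ is one of the
$\alpha_i$. In the same way, for a lower sheet $\alpha$ is one of the
$\beta_i$. In particular, the extra condition for nonembedded polygons in
Definition~\ref{def:asymp} holds automatically.
\end{proof}

\end{document}
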